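\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PB}{P_{\rm\scriptscriptstyle B}^{\rm\scriptscriptstyle SPBC}}
\newcommand{\PR}{P_{\mathcal{R}}}
\newcommand{\Ps}{P^{\star}}
\newcommand{\CR}{\mathcal{C}_{\mathcal{R}}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Finite-Length Lower Bound for Spatially-Coupled
Regular LDPC Ensembles on a Burst-Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Spatially-coupled LDPC (SC-LDPC) codes can survive the loss of an entire
spatial position, but at finite length small stopping sets leave an error
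floor. Aref, Rengaswamy and Schmalen bounded this floor from below by a
second moment computation. In this work, we prove their bound by conditioning
on all variable nodes but one and applying Bonferroni's inequality. The proof
takes three paragraphs and does not enumerate overlapping stopping sets. It
also weakens the hypothesis and at least halves the correction term. We then
examine the closed form that the original statement gives for the probability
of a size-2 stopping set. Under the counting rule of the original work, our
proof yields the bound with this closed form. That rule is not exact for a
uniformly sampled code. We bound the resulting error and show by an example
that it cannot always be ignored.
\end{abstract}

\section{Introduction and Motivation}
\label{sec:intro}

Low-density parity-check (LDPC) codes~\cite{Gallager} owe their success to
belief-propagation (BP) decoding, which has low complexity but in general
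falls short of optimal decoding. Spatial coupling, which goes back to
Felstr\"om and Zigangirov~\cite{FZ}, closes the gap between the two
thresholds, as Kudekar, Richardson and Urbanke proved for the erasure
channel~\cite{KRU}. At finite length, BP decoding of erasures is governed by
stopping sets~\cite{Di}. For coupled ensembles, Olmos and Urbanke~\cite{OU}
traced the error floor to stopping sets of size two. More recently, Lyu and
He~\cite{LH} found the polynomial order of the probability of small stopping
sets in related ensembles over finite fields.

In applications such as distributed storage, erasures arrive in bursts, and
one burst may remove a complete spatial position (SP). Protograph codes for
bursts are designed in~\cite{Iyengar}, and asymptotic bounds for randomly
erased SPs are given in~\cite{Jule}. The finite-length problem for the random
regular ensemble $\CR(d_v,d_c,w,L,M)$ was treated by Aref, Rengaswamy and
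Schmalen~\cite{ARS}. Their main result~\cite[Theorem~7]{ARS} states that, for
$wM\geq 2(d_v+1)d_c$, the average probability of decoding failure after the
erasure of one SP satisfies
\begin{equation}
\PB\geq\binom{M}{2}
\left(1-\frac{M^2}{\left(\frac{w}{d_c}M-3\right)^{d_v}}\right)\PR ,
\label{eq:ars}
\end{equation}
where $\PR$ is the probability that two given variable nodes of the SP form a
stopping set. The proof in~\cite[Appendix~A]{ARS} uses the second moment
method. Most of it is spent on the joint probability of two stopping sets,
which is split according to the variable nodes and the number of check nodes
that they share. Each case is counted, and the resulting binomial
coefficients are estimated and summed.

In this paper, we show that none of these counts is needed. Of two distinct
pairs of variable nodes, the second contains a node outside the first.
However all other nodes are connected, this node has so many sockets to choose
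from that it is unlikely to copy its partner. This one estimate covers every
kind of overlap.

Our tools are standard. Goldenberg and Burshtein~\cite{GB} have applied a
Bonferroni-type inequality to stopping sets, together with an enumeration of
intersecting pairs. Changing a few edges while the rest of a random graph is
held fixed is the idea behind the switching method, surveyed
in~\cite{McKay}. The reduction to size-2 stopping sets and the count in
Lemma~\ref{lem:pair} are from~\cite{ARS}. We prove everything that we use
from that work.

One point in the statement of~\eqref{eq:ars} needs care. In~\cite{ARS}, $\PR$
is also identified with a closed form $\Ps$, obtained by connecting two
variable nodes and ignoring the others. We prove~\eqref{eq:ars} for the true
probability $\PR$ over the whole range of parameters. Under the counting rule
of~\cite{ARS}, the same proof gives it for $\Ps$. For an exactly uniform code,
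however, the two numbers differ, and~\eqref{eq:ars} with $\Ps$ can be false.

The paper is organized as follows: Section~\ref{sec:prelims} fixes the
ensemble and the channel. Section~\ref{sec:spbc} contains the complete proof
of~\eqref{eq:ars}. Section~\ref{sec:closed} deals with the closed form, and
Section~\ref{sec:conclusions} concludes. The appendices concern only the
difference between $\PR$ and $\Ps$.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}

We write $\mathcal{N}(v)$ for the set of neighbors of a node $v$, and put
\[
m\triangleq\frac{wM}{d_c},\qquad \mu\triangleq\frac{(w-1)M}{d_c}-1 .
\]
Throughout, $d_v\geq3$, the integers $d_c$, $w$ and $M$ are at least $2$, and
$m>2$. The last condition is weaker than the hypothesis $m\geq2(d_v+1)$
of~\cite{ARS}. Since $w\geq2$, we have $\mu\geq(m-2)/2>0$.

\subsection{The Random Regular SC-LDPC Ensemble}

In the ensemble $\CR(d_v,d_c,w,L,M)$, each of the SPs $1,\ldots,L$ holds $M$
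variable nodes (VNs) of degree $d_v$. Each of the SPs $1,\ldots,L+w-1$ holds
$Md_v/d_c\in\mathbb{N}$ check nodes (CNs) with $d_c$ sockets apiece. The VNs
$v_1,\ldots,v_M$ of SP $z$ connect to the \emph{window} of SPs
$z,\ldots,z+w-1$, which has $md_v$ CNs and $wMd_v$ sockets.

A \emph{placement} of $v_1,\ldots,v_t$ assigns their labeled edges to distinct
sockets of the window, so that no two edges of one VN meet the same CN. For
$2\leq t\leq M$, let $\PP_t$ be the uniform distribution on these placements.
In a uniformly sampled code, the edges of SP $z$ have distribution $\PP_M$.
As in all the counts of~\cite{ARS}, every socket of the window is thus open to
SP $z$, and the VNs of other SPs are left out of consideration. We do not
treat constructions that prescribe the number of edges between two SPs.

\subsection{Burst-Erasure Channel Model}

The single position burst channel (SPBC) erases the $M$ bits of one randomly
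chosen SP and delivers all other bits. The distribution $\PP_M$ is the same
for every SP, so we may fix the erased one. We denote by $\PB$ the probability
that BP decoding fails, averaged over the ensemble.

A \emph{stopping set} is a set of VNs to which no CN is joined by exactly one
edge. BP decoding fails if and only if the erased VNs include a nonempty
stopping set~\cite{Di}. As there are no parallel edges, $\{v_i,v_j\}$ is a
stopping set precisely on the event
\[
A_{ij}\triangleq\{\mathcal{N}(v_i)=\mathcal{N}(v_j)\}.
\]
By symmetry, $\PR\triangleq\PP_M(A_{ij})$ is the same for all $i\neq j$.

\section{Error Analysis on the SPBC}
\label{sec:spbc}

We first show that one size-2 stopping set cannot make a second one likely.

\begin{lemma}\label{lem:one}
Let $3\leq t\leq M$, and let $\{i,j\}\neq\{k,l\}$ be two pairs from
$\{1,\ldots,t\}$. Then
\begin{equation}
\PP_t(A_{kl}\mid A_{ij})\leq q\triangleq\frac{d_v!}{(d_v\mu)^{d_v}}
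\leq\frac{2}{(m-2)^{d_v}} .
\label{eq:q}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $l\notin\{i,j\}$. Condition on the sockets of all VNs other
than $v_l$. This decides $A_{ij}$ and leaves all admissible ways of connecting
$v_l$ equally likely. Connect its edges one at a time. Fewer than $Md_v$
sockets are occupied, and fewer than $d_vd_c$ lie on CNs that $v_l$ already
uses. Each edge therefore has at least
\begin{equation}
wMd_v-Md_v-d_vd_c=d_vd_c\mu
\label{eq:choices}
\end{equation}
choices. Of the at least $(d_vd_c\mu)^{d_v}$ ways of connecting $v_l$, at most
$d_v!\,d_c^{d_v}$ give $\mathcal{N}(v_l)=\mathcal{N}(v_k)$. The ratio is $q$,
and averaging over the conditions on which $A_{ij}$ holds proves the first
inequality.

The numbers $1,\ldots,d_v-1$ have mean $d_v/2$, so the AM--GM inequality gives
$d_v!\leq d_v(d_v/2)^{d_v-1}=2(d_v/2)^{d_v}$. Hence
$q\leq2/(2\mu)^{d_v}\leq2/(m-2)^{d_v}$.
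\end{proof}

\begin{theorem}\label{thm:main}
For a code sampled uniformly from $\CR(d_v,d_c,w,L,M)$ and sent over the SPBC,
\begin{align}
\PB&\geq\binom{M}{2}\left(1-\frac{M^2q}{4}\right)\PR \label{eq:main}\\
&\geq\binom{M}{2}
\left(1-\frac{M^2}{2\left(\frac{w}{d_c}M-2\right)^{d_v}}\right)\PR .\nonumber
\end{align}
In particular, \eqref{eq:ars} holds whenever $wM>3d_c$, and hence whenever
$wM\geq2(d_v+1)d_c$.
\end{theorem}

\begin{proof}
Decoding fails if any of the $n=\binom{M}{2}$ events $A_{ij}$ occurs. Each has
probability $\PR$, and by Lemma~\ref{lem:one} any two of them occur together
with probability at most $q\PR$. If $X$ of the events occur, then
$\mathbf{1}\{X\geq1\}\geq X-\binom{X}{2}$. Taking expectations, which is
Bonferroni's inequality, we get
\[
\PB\geq n\PR-\binom{n}{2}q\PR\geq n\left(1-\frac{M^2q}{4}\right)\PR .
\]
The second bound follows from~\eqref{eq:q}. It implies~\eqref{eq:ars} because
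$2(m-2)^{d_v}\geq(m-3)^{d_v}>0$ for $m>3$.
\end{proof}

\begin{remark}
On $A_{ij}$, the pair $\{v_i,v_j\}$ is the support of a codeword. As observed
in~\cite{ARS} for~\eqref{eq:ars}, the bounds therefore also apply to
maximum-a-posteriori decoding.
\end{remark}

\section{Closed-Form Bounds on the SPBC}
\label{sec:closed}

\subsection{The Two-Node Count}

The closed form of~\cite[Lemma~5]{ARS} is the following.

\begin{lemma}\label{lem:pair}
The probability $\Ps\triangleq\PP_2(A_{12})$ equals
\begin{equation}
\Ps=\frac{\left(1-\frac{1}{d_c}\right)^{d_v}}
{\sum\limits_{\ell=0}^{d_v}\binom{d_v}{\ell}\binom{md_v-d_v}{d_v-\ell}
\left(1-\frac{1}{d_c}\right)^{\ell}} .
\label{eq:closed}
\end{equation}
\end{lemma}

\begin{proof}
Fix the sockets of $v_1$. Choosing the CNs of $v_2$, a free socket on each,
and the order of the edges, we find
\[
T_\ell=d_v!\binom{d_v}{\ell}\binom{md_v-d_v}{d_v-\ell}
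(d_c-1)^{\ell}d_c^{d_v-\ell}
\]
ways for $v_2$ to share exactly $\ell$ CNs with $v_1$. Thus
$\Ps=T_{d_v}/\sum_\ell T_\ell$, which is~\eqref{eq:closed}.
\end{proof}

The counting rule of~\cite{ARS} is to evaluate each probability by placing
only the VNs that it involves. That is, $\PP_2$ is used for $A_{ij}$, and
$\PP_3$ or $\PP_4$ for $A_{kl}$ given $A_{ij}$. Lemma~\ref{lem:one} covers
$t=3$ and $t=4$ as well as $t=M$, and Bonferroni's inequality holds for every
distribution. Under this rule, the proof of Theorem~\ref{thm:main} therefore
applies word for word with $\PR=\Ps$. It gives~\eqref{eq:ars}
with~\eqref{eq:closed}, which is~\cite[Theorem~7]{ARS} as printed.

\subsection{Effect of the Remaining Variable Nodes}

The rule is an approximation, because the other $M-2$ VNs must also avoid
parallel edges, and the number of ways in which they can do so depends on the
overlap of $v_1$ and $v_2$. For fixed $d_v$, $d_c$ and $w$, the next result
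shows that this costs at most a factor $1-O(1/M)$.

\begin{proposition}\label{prop:compare}
Let $\delta\triangleq(d_v-1)M/(d_c\mu^2)$. Then $\PR\geq(1-\delta)\Ps$, and
for a uniformly sampled code
\begin{equation}
\PB\geq\binom{M}{2}\left(1-\frac{M^2q}{4}-\delta\right)\Ps .
\label{eq:explicit}
\end{equation}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:compare}.
\end{proof}

For the $(3,6)$ ensembles with $w=3$ and $w=4$, on which~\eqref{eq:ars} is
tested in~\cite{ARS}, the slack in Theorem~\ref{thm:main} absorbs this loss.

\begin{corollary}
Let $d_v=3$, $3\leq w\leq d_c^2/6$ and $wM>3d_c$. Then~\eqref{eq:ars} holds for
a uniformly sampled code with $\Ps$ in place of $\PR$.
\end{corollary}

\begin{proof}
Put $\gamma=M^2/(m-3)^3$. As $w\geq3$, we have $\mu\geq\frac23(m-3)$. Hence
\[
\frac{M^2q}{4}=\frac{M^2}{18\mu^3}\leq\frac{3}{16}\gamma,\qquad
\delta\leq\frac{9(m-3)}{2d_cM}\gamma\leq\frac{9w}{2d_c^2}\gamma
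\leq\frac34\gamma .
\]
The sum is less than $\gamma$, so~\eqref{eq:explicit} gives the claim.
\end{proof}

Some restriction on the parameters is unavoidable here.

\begin{example}\label{ex:counter}
For a code sampled uniformly from $\CR(5,15,w,1,3)$ with $w$ large enough,
\eqref{eq:ars} is false with $\Ps$ in place of $\PR$, although
$wM\geq2(d_v+1)d_c$. Since $L=1$, no other SP competes for sockets, and
$\PP_M$ describes the whole code. The proof is in Appendix~\ref{app:counter}.
\end{example}

\section{Conclusions}
\label{sec:conclusions}

We have derived the finite-length lower bound of~\cite{ARS} from a single
estimate on the choices open to one variable node. The resulting inequality
is stronger and holds under a weaker hypothesis. We have also separated the
true probability of a size-2 stopping set from its two-node closed form, and
given a closed-form bound that is valid for the uniform distribution itself.
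It would be of interest to find an equally short argument for expurgated
ensembles, whose smallest stopping sets have more than two nodes.

\appendices

\section{Proof of Proposition~\ref{prop:compare}}
\label{app:compare}

Fix a placement of $v_1$ and $v_2$ with $\ell$ common CNs. Then $\ell$ CNs have
$d_c-2$ free sockets, $2(d_v-\ell)$ CNs have $d_c-1$, and the rest have $d_c$.
The number $Z_\ell$ of extensions to all $M$ VNs depends only on these counts,
and it is positive by~\eqref{eq:choices}. With $T_\ell$ as in
Lemma~\ref{lem:pair},
\begin{equation}
\PR=\frac{T_{d_v}Z_{d_v}}{\sum_{\ell}T_\ell Z_\ell}.
\label{eq:exact}
\end{equation}

Let $\ell<d_v$. Take two CNs $a$ and $b$ with $d_c-1$ free sockets each, and
transfer a free socket $s$ from $a$ to $b$. The counts become those for
overlap $\ell+1$. An extension stays valid unless some VN has one edge on $s$
and another on $b$.

In a uniformly random extension, each edge of $v_3,\ldots,v_M$, given all
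other edges, is uniform on at least $d_vd_c\mu$ sockets, as
in~\eqref{eq:choices}. A union bound over ordered pairs of edges of one VN
shows that the fraction of extensions lost is at most
\[
Md_v(d_v-1)\cdot\frac{1}{d_vd_c\mu}\cdot\frac{d_c}{d_vd_c\mu}
=\frac{\delta}{d_v}.
\]
So $Z_{\ell+1}\geq(1-\delta/d_v)Z_\ell$. We may assume $\delta\leq1$, as both
claims are otherwise trivial. Iterating, we obtain
$Z_{d_v}\geq(1-\delta)Z_\ell$ for every $\ell$, and~\eqref{eq:exact} gives
$\PR\geq(1-\delta)\Ps$. If $M^2q/4\leq1$, inserting this in~\eqref{eq:main}
proves~\eqref{eq:explicit}. If not, the right side of~\eqref{eq:explicit} is
negative.\hfill\qed

\section{Proof of Example~\ref{ex:counter}}
\label{app:counter}

Here the window has $w$ CNs and $m=w/5$. Let $w\to\infty$.
By~\eqref{eq:closed}, $\Ps=\Theta(w^{-5})$.

Let $e_r$ denote the elementary symmetric polynomial of degree $r$. Only $v_3$
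remains to be placed after $v_1$ and $v_2$, so
$Z_\ell=5!\,e_5(f)=\Theta(w^5)$, where $f\in\{13,14,15\}^w$ lists the numbers of
free sockets. If $x,y$ are two entries of $f$ and $g$ lists the others, then
\[
e_5(f)=e_5(g)+(x+y)e_4(g)+xy\,e_3(g).
\]
Raising $\ell$ by one changes $(x,y)$ from $(14,14)$ to $(13,15)$. This
preserves $x+y$ and lowers $xy$ by one. Hence
$Z_\ell-Z_{\ell+1}=5!\,e_3(g)=\Theta(w^3)$, and~\eqref{eq:exact} gives
\[
\frac{\PR}{\Ps}\leq\frac{Z_5}{Z_5+(1-\Ps)(Z_4-Z_5)}=1-\Omega(w^{-2}).
\]

A single VN is never a stopping set. If all three VNs form one, their $15$
edges lie on at most $7$ CNs, which happens in $O(w^7)$ of the
$\Theta(w^{15})$ placements. Therefore
\[
\PB\leq3\PR+O(w^{-8})\leq3\Ps\left(1-\Omega(w^{-2})\right).
\]
The right side of~\eqref{eq:ars} with $\Ps$ is $3\Ps(1-O(w^{-5}))$, which is
larger once $w$ is large enough.\hfill\qed

\end{document}
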